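\documentclass[twocolumn,aps,prl,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\xx}{\nonumber\\}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Pf}{{\rm Pf}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\dual}[1]{{}^{*}\!#1}

\begin{document}

\title{Emergent Gravity And The Exact Decoupling Of Vacuum Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It has been suggested that vacuum energy does not gravitate when
gravity emerges from a noncommutative gauge theory. For minimally
coupled matter, however, it enters the field equations at one loop.
We multiply the matter potential by the Pfaffian of the commutators of
covariant coordinates and measure the cutoff $\Lambda$ with the
emergent metric. If time is commutative, the effective potential
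induced by matter is then exactly a topological density. This holds
for any noncommutativity $\theta$, for any $\Lambda$, and
nonperturbatively in the matter couplings. The coupling is unique
among polynomial reweightings of the kinetic and potential terms, and
it exists only in four dimensions. For nondegenerate $\theta$ the
decoupling is exact for free fields, and for $\phi^4$ theory we bound
its violation nonperturbatively by a term of order
$\Lambda^8\theta^2$. A one-loop calculation at all momenta shows that
the cosmological term cancels while the Einstein-Hilbert term
survives.
\end{abstract}

\maketitle

The expansion history of our Universe shows that empty space weighs no
more than about $(10^{-12}\,{\rm GeV})^4$. A quantum field theory with
momentum cutoff $\Lambda$ assigns to it an energy density
$\rho\sim\Lambda^4$, and higher loops and phase transitions change
$\rho$ by far more than the observed amount. Einstein gravity feels
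all of these contributions, because they appear in the action as
\be \label{cc-term}
\rho\int d^4y\,\sqrt{G}
\ee
and the volume element $\sqrt{G}$ can be varied freely. This is the
cosmological constant (CC) problem \cite{weinberg}.

Yang proposed that the problem disappears if the metric is a composite
of $U(1)$ gauge fields on a noncommutative (NC) spacetime \cite{yang}.
He argued that a vacuum energy merely moves the theory from one flat
vacuum to an equivalent one. By dimensional analysis he also estimated
a leftover energy density $1/L_P^2L_H^2$, where $L_P$ and $L_H$ are
the Planck and Hubble lengths.

The proposal has a weak and a strong form. The weak form says that
flat spacetime is a solution whatever $\rho$ is. The strong form says
that {\it $\rho$ is absent from the field equations on every
background}. A comparison of flat vacua \cite{yang,lee-yang} supports
only the weak form. The known protection of harmonically embedded
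branes \cite{klammer} likewise concerns special solutions. The strong
form has remained open for three reasons.

The first reason is that the evidence for it is semiclassical. A
massless scalar propagates in a metric built from the gauge field
\cite{rivelles}. Steinacker observed that in four dimensions this
metric is unimodular in suitable coordinates \cite{steinacker}, which
suggests that the term \eq{cc-term} is trivial. The observation holds
at leading order in the noncommutativity, and in the one-loop study
\cite{gsw} it was not regarded as conclusive.

The second reason is that actual loop calculations violate the strong
form. An adjoint scalar induces a term $\Lambda^4(\theta F)^2$
\cite{gsw}. Kawai, Kawana and Sakai had to assume that some mechanism
cancels it. They also isolated a further term absent from the
Einstein-Hilbert action, and traced it to the functional measure
\cite{kks}. The full one-loop vacuum energy is proportional to the
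{\it inverse} of the emergent volume element \cite{bsw}. The same is
true in recent work on the IKKT model, where it enters the modified
Einstein equations and is used to stabilize the background
\cite{ikkt}.

The third reason appears beyond one loop. Nonplanar graphs make the
vacuum energy depend on the noncommutativity \cite{armoni}, which is
itself dynamical in emergent gravity. So even a covariant treatment of
matter need not give a constant coefficient in Eq.\eq{cc-term}.

We will overcome all three obstacles for the matter sector. Two
ingredients are borrowed. A volume element which is a total derivative
is familiar from unimodular and two-measure gravity \cite{measure},
and a functional measure weighted by the volume element goes back to
Fujikawa \cite{fujikawa}. What is new, to our knowledge, is their
realization at finite $\theta$ and the exact statements which follow
from it.

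Consider Euclidean ${\bf R}^4$ with the Moyal product defined by
\be \label{nc}
[y^M,y^N]_\star=i\theta^{MN},\qquad M,N=1,\cdots,4 .
\ee
For an antisymmetric matrix $X$ we write
$\dual{X}^{MN}=\frac12\epsilon^{MNPQ}X_{PQ}$ and
$\Pf X=\frac14\dual{X}^{MN}X_{MN}$. Either $\theta$ has rank four, or
$\Pf\theta=0$ and the spacetime is
${\bf R}^2_C\times{\bf R}^2_{NC}$. The second case occurs whenever
time is commutative. The gauge field has the action
$\frac{1}{4g^2}\int F_{MN}\star F_{MN}$, where
$F_{MN}=\partial_MA_N-\partial_NA_M-i[A_M,A_N]_\star$, and it acts on
matter through $D_M\phi=\partial_M\phi-i[A_M,\phi]_\star$.

Let $x^a=y^a+\theta^{ab}A_b$ be the covariant coordinates along the NC
directions. The Pfaffian of $-i[x^a,x^b]_\star$ in these directions,
divided by its vacuum value, is
\be \label{J}
J=1+\frac12\theta^{MN}F_{MN}
+\frac14(\Pf\theta)\,\dual{F}^{MN}\star F_{MN}.
\ee
It is real and gauge covariant. Semiclassically the $D_M$ are vector
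fields, and the emergent metric $G$ of \cite{yang} has the orthonormal
frame $J^{-1/2}D_M$ and the volume element $\sqrt G=J$. We work
throughout with $J>0$, where this metric exists. Our matter action is
\be \label{action}
S_m=\int d^4y\left[\frac12D_M\phi\star D_M\phi
+J\star V(\phi)\right].
\ee
Here $\phi$ denotes any number of real adjoint scalars and $V$ is a
real star polynomial. Minimal coupling would have $1$ in place of $J$.

The action \eq{action} has two exact properties.

(I) A shift $V\to V+v$ leaves all equations of motion unchanged. For a
localized variation we have
$\delta F_{MN}=D_M\delta A_N-D_N\delta A_M$, and so
\be \label{null}
\delta\!\int\! J=\int\left(\theta^{MN}+\Pf\theta\;\dual{F}^{MN}\right)
\star D_M\delta A_N=0
\ee
by partial integration and the Bianchi identity
$D_M\dual{F}^{MN}=0$. No expansion in $\theta$ is involved and $A_M$
is arbitrary. When $\Pf\theta=0$, only derivatives along the NC plane
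occur in Eq.\eq{null}. Then $v$ may even be an arbitrary function of
the two commutative coordinates, for example of time.

(II) A constant field strength can be removed from Eq.\eq{action} by a
linear change of coordinates. Take $A_M=C_{MN}y^N$. The star
commutator with a linear function is a first order differential
operator, so $D_M=E_{MN}\partial_N$ exactly, with
\be \label{EF}
E=1+C\theta,\qquad F=C^T-C+C\theta C^T .
\ee
Suppose first that $B=\theta^{-1}$ exists. Multiplying out gives
\be \label{EBE}
EBE^T=B-F .
\ee
We take the Pfaffian and the inverse of this equation, using
$X^{-1}=-\dual{X}/\Pf X$ and $\Pf\theta=1/\Pf B$. The Pfaffian gives
$\det E=\Pf(B-F)/\Pf B=J$, and the inverse gives
\be \label{vartheta}
\vartheta\equiv J\,(E^{T})^{-1}\theta E^{-1}
=\theta+(\Pf\theta)\,\dual{F}.
\ee
The identity $\det E=J$ and Eq.\eq{vartheta} are continuous in
$\theta$ at fixed $C$, so they also hold for degenerate $\theta$. Now
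define $\xi=J^{1/2}(E^T)^{-1}y$. Then
\be \label{xi}
D_M=J^{1/2}\frac{\partial}{\partial\xi^M},\qquad d^4\xi=J\,d^4y,
\ee
and $[\xi^M,\xi^N]_\star=i\vartheta^{MN}$. The action becomes
\be \label{flat}
S_m=\int d^4\xi\left[\frac12(\partial_\xi\phi)^2
+V_\vartheta(\phi)\right],
\ee
where the subscript labels the star product.

Thus $\vartheta$ is the noncommutativity measured with the emergent
metric, and it is the only trace of the background left in
Eq.\eq{flat}. The key fact is that {\it $\vartheta$ does not depend on
the background when $\Pf\theta=0$}. For instance, if only
$\theta^{12}$ is nonzero and $A_2=F_{12}y^1$, then $\xi^1=J^{1/2}y^1$
and $\xi^2=J^{-1/2}y^2$ have the same commutator as $y^1$ and $y^2$.

To quantize the matter fields we use the norm supplied by the mass
term,
\be \label{norm}
\|\phi\|^2=\int d^4y\,\phi\,\hat J\phi,\qquad
\hat J\phi=\frac12(J\star\phi+\phi\star J).
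\ee
We expand $\phi=\sum c_nu_n$ in orthonormal solutions of
$-D^2u_n=\omega_n^2\hat Ju_n$, keep the modes with
$\omega_n\le\Lambda$, and integrate with
$\prod_n\Lambda\,dc_n/\sqrt{2\pi}$. This prescription is gauge
invariant on any background, and $\Lambda$ is a proper momentum in the
emergent metric. It defines an effective action $\Gamma[A]$. The
vacuum energy is the effective potential $U(F)$, that is, $\Gamma$ per
unit $y$-volume at constant $F$. We call $U$ {\it inert} if it is the
value at constant $F$ of a density whose integral has identically
vanishing variation. The strong form of the proposal says that $U$ is
inert.

For constant $F$, Eq.\eq{xi} turns the norm into $\int d^4\xi\,\phi^2$
and the modes into plane waves in $\xi$ with $|k|\le\Lambda$. Take
them periodic on a $\xi$-cube of side $\ell$. The functional integral
is now finite dimensional, and we consider any $V$ for which it
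converges. By Eq.\eq{flat} its integrand and its measure depend on $F$
only through $\vartheta$, so we may write it as
$e^{-\ell^4\rho(\vartheta)}$. The cube has $y$-volume $\ell^4/J$.
Therefore
\be \label{master}
U(F)=J\,\rho\big(\theta+(\Pf\theta)\,\dual{F}\big).
\ee
This holds for every $\ell$, and hence in the infinite volume limit
whenever that exists. On ${\bf R}^2_C\times{\bf R}^2_{NC}$ it reads
\be \label{main}
U(F)=\rho(\theta)\,\big(1+\theta^{12}F_{12}\big),
\ee
which is inert by (I). This is our main result: {\it for the action
\eq{action} with $\Pf\theta=0$, the vacuum energy of matter does not
gravitate, for any $\theta$, any cutoff and any strength of the matter
couplings}.

In other words, $\Gamma=\rho\int J+\Gamma'$. The first term contains
the whole vacuum energy, including condensates, nonplanar graphs and
nonperturbative effects, and it drops out of the field equations on
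every background. The remainder $\Gamma'$ vanishes at constant $F$ and
responds only to its gradients. Nothing restricts $\Lambda^2\theta$,
so the Planck scale zero-point energy considered in \cite{yang} is
covered.

Adjoint fermions can be included if one gives up polynomiality. Keep
the kinetic term $\bar\psi\star\gamma^MD_M\psi$, and weight the mass
terms, the Yukawa terms and the norm by $J^{1/2}$. At constant $F$ the
substitution $\psi=J^{1/4}\psi'$ together with Eq.\eq{xi} again
removes every factor of $J$, so Eq.\eq{master} is unchanged.

A symmetry stands behind Eq.\eq{main}. Let $z^\mu$ be the commutative
coordinates and let $\theta^{12}=\theta>0$. In the matrix
representation of the NC plane,
\bea \label{matrix}
S_m&=&2\pi\theta\int d^2z\,\Tr\Big(\frac12(D_\mu\phi)^2
-\frac{1}{2\theta^2}[x^a,\phi]^2\xx
&&\hspace{2.4cm}-\frac{i}{\theta}[x^1,x^2]V(\phi)\Big).
\eea
For every $V$ this is invariant under $z\to sz$,
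$(A_\mu,x^a)\to(A_\mu,x^a)/s$, whereas $\int d^2z\,\Tr J^r$ is
invariant only for $r=1$. Our cutoff respects the symmetry. A
minimally coupled mass, or a cutoff on $-D^2$ itself, breaks it. As
with any protective symmetry, the physics at the cutoff is required to
preserve it.

We next ask how much freedom there was in choosing Eq.\eq{action}.
Consider ${\bf R}^D={\bf R}^d_C\times{\bf R}^{2n}_{NC}$ with $n\ge1$,
as in \cite{yang}, and the action
\be \label{general}
\int d^Dy\left[\frac12K\star D_M\phi\star D_M\phi
+W\star V(\phi)\right].
\ee
Here $K$ and $W$ are polynomials in $F$ with $K(0)=W(0)=1$. We
quantize as before, with the new kinetic operator and with $W$ in the
norm. We claim that {\it $U$ is inert near $F=0$ for all $V$ and
$\Lambda$, order by order in the couplings, only if $D=4$, $K=1$ and
$W=J$}.

For constant $F$ we still have $D_M=E_{MN}\partial_N$. The matrix $E$
is block triangular, and Eq.\eq{EBE} applied to its NC block gives
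$\det E=J=\Pf(B-F)/\Pf B$, with Pfaffians of size $2n$. This is an
irreducible polynomial in $F$. In the coordinates
$\xi=(W/K)^{1/2}(E^T)^{-1}y$ the action is $1/\hbar_F$ times the
$D$-dimensional version of Eq.\eq{flat}, where
\be \label{hbar}
\hbar_F^{-2}=K^DW^{2-D}J^2,\qquad d^D\xi=W\hbar_F\,d^Dy .
\ee
For $V=v+\frac12m^2\phi^2+\frac{\lambda}{4}\phi^4$ it follows that
\bea \label{loops}
U&=&W\left[v+\hbar_F\rho_1+\lambda\hbar_F^2\rho_2
+{\cal O}(\lambda^2)\right],\\
\rho_1&=&\frac12\int_k\ln\frac{k^2+m^2}{\Lambda^2},\xx
\rho_2&=&\frac14\int_p\int_k
\frac{2+\cos(p\vartheta k)}{(p^2+m^2)(k^2+m^2)}.\nonumber
\eea
Here $\int_k=\int d^Dk/(2\pi)^D$ over $|k|\le\Lambda$, and
$i\vartheta$ is again the commutator of the $\xi$'s.

An inert potential is affine in each component $F_{MN}$ separately, as
for ordinary null Lagrangians \cite{bco}. To see this, perturb the
background by $\delta A_N=h(\xi^M)$ with fixed $M\ne N$ and slowly
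varying $h$. Only $F_{MN}$ changes, and functions of a single
coordinate commute. The second variation is therefore proportional to
$(\partial^2U/\partial F_{MN}^2)\int h'^2$, and it must vanish.

Apply this to Eq.\eq{loops}. The terms with $v$ and $\rho_1$ show that
$W_0=W$ and $W_1=W\hbar_F$ are separately affine. As $\Lambda\to0$ at
fixed $m/\Lambda$, the ratio $\rho_2/\Lambda^{2D-4}$ tends to a
positive number independent of $F$. So $W_2=W\hbar_F^2$ is separately
affine too. A separately affine function is a polynomial without
repeated factors. The relation $W_1^2=W_0W_2$ then forces $W_0$ and
$W_2$ to have the same irreducible factors. Hence $\hbar_F=1$, or
\be \label{poly}
K^DJ^2=W^{D-2}.
\ee
Let $J$ divide $K$ and $W$ with multiplicities $\kappa$ and $w$, where
$w\le1$. Then $D\kappa+2=(D-2)w$, whose only solution is $w=1$,
$\kappa=0$, $D=4$. Eq.\eq{poly} now gives $W=JK^2$. Since $W$ has no
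repeated factor, $K=1$. This proves the claim.

Minimal coupling has $K=W=1$ and $\hbar_F=1/J$, so Eq.\eq{loops}
reproduces the known form $\rho_1/J$ \cite{bsw,ikkt}. On
${\bf R}^2_C\times{\bf R}^2_{NC}$ this changes the coefficient of
$F_{12}^2$ from $1/2g^2$ to $1/2g^2+\theta^2\rho_1$. Flat spacetime
survives, but a Planckian vacuum energy alters the propagation of
waves on it at order one.

It remains to treat the action \eq{action} with $\Pf\theta\neq0$. For
free fields $\rho$ does not depend on $\vartheta$, so Eq.\eq{master}
is still inert at any cutoff. The same holds for all planar vacuum
graphs, which carry no phases \cite{filk}. The first violation is the
cosine in $\rho_2$. To first order in $\lambda$ and second order in
$\vartheta$,
\be \label{two-loop}
\rho(\vartheta)-\rho(0)=-\frac{\lambda}{128}\,
\vartheta^{MN}\vartheta^{MN}
\left(\int_k\frac{k^2}{k^2+m^2}\right)^2 .
\ee
Since $J\vartheta^{MN}\vartheta^{MN}$ is cubic in $F_{12}$, it is not
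inert. Thus exact decoupling for all interactions requires
$\Pf\theta=0$.

The violation can nevertheless be bounded without perturbation theory.
Take one field with $V=\frac12m^2\phi^2+\frac{\lambda}{4}\phi^4$,
where $\lambda>0$ is arbitrary and $m^2$ has either sign. Put
$\nu=\max(0,-m^2)$, so that $V_0=\nu^2/4\lambda$ is the depth of the
potential. Let $\sigma$ be the number of modes per unit $\xi$-volume,
which tends to $\Lambda^4/32\pi^2$ at large $\ell$. Let
$\|\vartheta\|=|\vartheta_1|+|\vartheta_2|$, where $\vartheta_{1,2}$
are the skew eigenvalues, and let $\eta=\Lambda^2\|\vartheta\|$. We
will show that, {\it for every $\ell$ and $\eta\le1$},
\be \label{bound}
|\rho(\vartheta)-\rho(0)|\le(\sigma+2V_0)\,\Lambda^4\|\vartheta\|^2 .
\ee

We need Bernstein's inequality \cite{boas}: a trigonometric polynomial
with frequencies $|k|\le\Lambda$ obeys
$\|\partial_e\phi\|_4\le\Lambda\|\phi\|_4$ for each unit vector $e$,
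where $\|\cdot\|_p$ is the $L^p$ norm on the torus. The odd orders of
the Moyal product cancel in $\phi\star\phi$, so
\be \label{cosP}
\phi\star\phi=\cos(P_\vartheta)\,\phi(\xi)\phi(\xi')\Big|_{\xi'=\xi},
\quad P_\vartheta=\frac12\vartheta^{MN}\partial_M\partial'_N .
\ee
In the frame where $\vartheta$ is block diagonal, $P_\vartheta$ is a
sum of four terms $\partial_e\partial'_{e'}$ whose coefficients have
total modulus $\|\vartheta\|$. The same applies to
$P_{\delta\vartheta}$ for any variation $\delta\vartheta$. By the
inequalities of H\"older and Bernstein, each factor $P_\vartheta$
costs at most $\eta$ in the $L^2$ norm, relative to $\|\phi\|_4^2$.
Summing the series we obtain
\bea \label{estimates}
\|\phi\star\phi\|_2&\ge&(2-\cosh\eta)\,\|\phi\|_4^2,\xx
\|\delta(\phi\star\phi)\|_2&\le&
\Lambda^2\|\delta\vartheta\|\sinh\eta\;\|\phi\|_4^2 .
\eea
The quartic term of the action is $\lambda Q/4$ with
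$Q=\|\phi\star\phi\|_2^2$. For every field configuration we thus have
\be \label{dQ}
|\delta Q|\le
\frac{2\Lambda^2\|\delta\vartheta\|\sinh\eta}{2-\cosh\eta}\;Q .
\ee

The mean $\bar Q=\langle Q\rangle/\ell^4$ is controlled by partial
integration in the functional integral, which gives
$\langle\sum_nc_n\,\partial S_m/\partial c_n\rangle=\sigma\ell^4$, or
\be \label{virial}
\Big\langle\int d^4\xi\,\big[(\partial\phi)^2+m^2\phi^2\big]
+\lambda Q\Big\rangle=\sigma\ell^4 .
\ee
The Cauchy-Schwarz inequality gives
$\int\phi^2=\int\phi\star\phi\le\ell^2Q^{1/2}$. Dropping the gradient
term, we find
\be
\lambda\bar Q\le\sigma+\nu\bar Q^{1/2}
\le\sigma+\frac{\lambda\bar Q}{2}+\frac{\nu^2}{2\lambda},
\ee
so that $\lambda\bar Q\le2(\sigma+2V_0)$. Since
$\delta\rho=\lambda\langle\delta Q\rangle/4\ell^4$, Eq.\eq{dQ} implies
\be \label{drho}
|\delta\rho|\le(\sigma+2V_0)\,
\frac{\Lambda^2\|\delta\vartheta\|\sinh\eta}{2-\cosh\eta}.
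\ee
Integration along the ray from $0$ to $\vartheta$ bounds
$|\rho(\vartheta)-\rho(0)|$ by $-(\sigma+2V_0)\ln(2-\cosh\eta)$. The
function $-\ln(2-\cosh\eta)$ is a series in $\eta^2$ with positive
coefficients and no constant term, and it is less than $0.8$ at
$\eta=1$. It is therefore at most $\eta^2$, which proves
Eq.\eq{bound}.

So for $V_0\lesssim\Lambda^4$ the potential differs from the inert one
$\rho(0)J$ by at most ${\cal O}(\Lambda^8\|\vartheta\|^2)J$, at any
coupling and in any phase. Eq.\eq{drho} controls the first derivative,
which is what enters the field equations, and Eq.\eq{two-loop} shows
that the order $\Lambda^8\vartheta^2$ is attained.

One may worry that the coupling \eq{action} removes induced gravity
\cite{sakharov} together with the CC. We therefore compute the
response of a free field to a wave of arbitrary momentum, for either
rank of $\theta$. This also tests the decoupling with a different
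regulator and without the coordinates $\xi$. We use Pauli-Villars
fields coupled as in Eq.\eq{action},
\be \label{PV}
\Gamma=\frac12\sum_ia_i\Tr\ln(-D^2+m_i^2\hat J),
\ee
with $m_i>0$ and $f(t)\equiv\sum_ia_ie^{-tm_i^2}={\cal O}(t^4)$ at
small $t$.

Choose $p\cdot A(p)=0$, and put $\tilde p^N=p_M\theta^{MN}$ and
$\chi=\tilde p\cdot q/2$. The linear part of $J$ is
$i\tilde p\cdot A$. To first order in $A$, the matrix element of
$-D^2+m^2\hat J$ from momentum $q_-$ to $q_+$, where
$q_\pm=q\pm p/2$, is $i(4q\sin\chi+m^2\tilde p\cos\chi)\cdot A$. The
diagonal element of second order is $4\sin^2\!\chi\,|A|^2$, because
the quadratic part of $J$ integrates to zero. Hence
\bea \label{bubble}
\Gamma_2&=&\frac12\int_p\int_q\sum_ia_i\bigg[
\frac{4\sin^2\!\chi\,|A|^2}{q^2+m_i^2}\xx
&&-\frac{|(4q\sin\chi+m_i^2\tilde p\cos\chi)\cdot A|^2}
{2(q_+^2+m_i^2)(q_-^2+m_i^2)}\bigg],
\eea
where the momenta are now unrestricted. We exponentiate the
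propagators with total proper time $t$ and Feynman parameter $\alpha$.
The resulting shift of $q$ along $p$ affects neither $\chi$ nor
$q\cdot A$. All $q$-integrals follow by differentiation from
\be
\int_qe^{-tq^2}\cos(\tilde p\cdot q)=\frac{e^{-u}}{(4\pi t)^2},
\qquad u=\frac{\tilde p^2}{4t}.
\ee
Powers of $m_i^2$ become derivatives of $f$. With
$b=\int_0^1d\alpha\,e^{-t\alpha(1-\alpha)p^2}$ and
$(f/t)''=f''/t-2f'/t^2+2f/t^3$, the result is
\bea \label{Pi}
\Gamma_2&=&\frac12\int_p\left(\Pi_1|A|^2
+\Pi_2|\tilde p\cdot A|^2\right),\\
\Pi_1&=&\frac{1}{8\pi^2}\int_0^\infty\!dt\,\frac{f}{t^2}\,
(1-e^{-u})(1-b),\xx
\Pi_2&=&\frac{-1}{32\pi^2}\int_0^\infty\!dt\,b
\left[e^{-u}\Big(\frac ft\Big)''
+(1-e^{-u})\frac{f''}{2t}\right].\nonumber
\eea

For minimal coupling the terms with $f'$ and $f''$ are absent, and the
bracket is $2e^{-u}f/t^3$. Expanding in $p$ then gives the terms
$\Lambda^4(\theta F)^2$ and $\Lambda^2(\partial\,\theta F)^2$ of
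\cite{gsw,kks}. In Eq.\eq{Pi} their coefficients are proportional to
$\int dt\,(f/t)''$ and $\int dt\,t\,(f/t)''$, and both integrals
vanish. So the term assumed away in \cite{kks} and the leading
mismatch with the Einstein-Hilbert action cancel together. Writing
$I_r=\int_0^\infty dt\,f/t^{r+1}\sim\Lambda^{2r}$ and integrating by
parts, we are left at small $p$ with
\be \label{low}
\Pi_1\simeq\frac{I_1}{192\pi^2}\,p^2\tilde p^2,\qquad
\Pi_2\simeq-\frac{I_3}{128\pi^2}\,\tilde p^2 .
\ee

The frame $J^{-1/2}D_M$ gives the metric perturbation
$\delta G^{MN}=i(\tilde p^MA^N+\tilde p^NA^M-\delta^{MN}\tilde p\cdot
A)$, which satisfies the de Donder condition. The quadratic part of
$-\int\sqrt GR$ is therefore
\be
\int_p p^2\Big(\frac14|\delta G^{MN}|^2-\frac18|\delta G^{MM}|^2\Big)
=\frac12\int_pp^2\tilde p^2|A|^2 .
\ee
Thus the leading part of $\Pi_1$ is the Einstein-Hilbert term with
$1/16\pi G_N=I_1/192\pi^2$. The contribution of $\Pi_2$ is a gradient
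term for $J$ of relative size $\Lambda^4\theta^2$. {\it Matter induces
Newton's constant without inducing a gravitating vacuum energy.}

We can now say what is left over after the decoupling. For
$\Pf\theta=0$ no term without derivatives survives. For
$\Lambda\sim1/L_P$ and a curvature radius $L_H$, the induced term
$\Lambda^2R$ has the size $1/L_P^2L_H^2$ estimated in \cite{yang}. It
is the gravitational Lagrangian itself, however, and not a fluid with
negative pressure. For $\Pf\theta\ne0$, with $\Lambda$ at the TeV
scale, $V_0\lesssim\Lambda^4$ and
$\|\vartheta\|\sim(10^{18}\,{\rm GeV})^{-2}$, the bound \eq{bound} is
at most of order $(10^{-12}\,{\rm GeV})^4$. This is the familiar
seesaw scale \cite{seesaw}, obtained here as an upper bound. Neither
observation derives an accelerating Universe.

Several issues remain open. Our theorems treat the gauge field as a
background, just as vacuum energy sequestering \cite{sequester} treats
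gravity classically. For $\Pf\theta=0$ the effect of its loops can be
estimated by adding a fluctuation $J^{1/2}A'_M$ to a constant
background. The field strength becomes $F+JF'$, where $F'$ is that of
$A'$ in the coordinates $\xi$. The fluctuations then have the original
action with $g^2$ replaced by $g^2/J$. With a regulator expressed in
these variables, the quantum potential would be
$\rho J+\rho'g^2+\rho''g^4/J+\cdots$, whose first two terms are inert.
This is only power counting. We have not constructed a gauge invariant
regulator of that kind, and the gauge sector has infrared problems of
its own \cite{raamsdonk}. Moreover, the metrics which emerge on Moyal
space form a restricted class, and the action \eq{action} is not that
of the IKKT model. Whether the same cancellation can be arranged on
the covariant quantum spacetimes of \cite{ikkt}, which carry general
metrics, is the natural next question.

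\end{document}
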